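\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\lspan}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\bo}{{\bar 0}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

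\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Extending automorphisms from $\CO_p$ to $\CQ_p$]{Sharp rigidity for
automorphisms of the Cuntz algebra that extend to the $p$-adic ring $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the automorphisms of the Cuntz algebra $\CO_p$ that extend to the
$p$-adic ring $C^*$-algebra $\CQ_p$, assuming only that the images of the
generators lie within $o(p^{-k})$ of polynomials of level $k$. Modulo inner
automorphisms, they are products of gauge automorphisms, of a dihedral group of
Bogolubov automorphisms, and of automorphisms induced by multiplication on $\Z$.
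The last kind occurs exactly when $p$ is not a power of a prime. This solves the
extension problem for all localized and all polynomial automorphisms. The rate is
optimal, since the classification fails at $\varepsilon p^{-k}$ for every
$\varepsilon>0$.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}
For an integer $p\geq2$, the $p$-adic ring $C^*$-algebra $\CQ_p$ is generated by
the operators $u$ and $s$ on $\ell^2(\Z)$ that come from adding $1$ and from
multiplying by $p$. The isometries $T_i=u^is$, $0\leq i<p$, generate a copy of the
Cuntz algebra $\CO_p$ of \cite{Cun}. The smaller algebra knows about expansions in
base $p$, while the larger one also knows how to carry. Beginning with the work of
Larsen and Li on representations \cite{LL}, one has asked how much of the
structure of $\CO_p$ is compatible with carrying. For automorphisms, the question
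is which of them extend to $\CQ_p$; see \cite{ACR3} for a survey.

Two families have been examined so far. Aiello, Conti and Rossi found the
extendible Bogolubov automorphisms of $\CO_2$ in \cite[Theorem~4.14]{ACR1}, and
together with Stammeier they treated arbitrary $p$ in \cite[Theorem~5.8]{ACRS}. In
\cite{ACR2} it is shown that an extendible localized automorphism of $\CO_2$ fixing
the diagonal pointwise is inner up to a gauge automorphism. These results suggest
that the inner, gauge and exchange automorphisms might generate all extendible
ones. Oyetunbi and Yang \cite{OY} recently disproved this for $p=2$ by means of a
diagonal automorphism that is not localized. The problem is therefore to find out
how far rigidity reaches.

We answer this in terms of the spaces
$L_k\doteq\lspan\{T_\mu T_\nu^*\mid|\mu|,|\nu|\leq k\}$. Let $\alpha$ be any
automorphism of $\CO_p$ with
\begin{equation}\label{eq:R}
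\dist(\alpha(T_i),L_k)=o(p^{-k})\quad\text{as }k\to\infty,\qquad 0\leq i<p.
\end{equation}
Our main result, Theorem~\ref{thm:main}, says that $\alpha$ extends to an
endomorphism of $\CQ_p$ if and only if
\[
\alpha=\Ad(v)\circ\vartheta_q\circ\lambda_M .
\]
Here $v$ is a unitary in $\CO_p$, the Bogolubov automorphism $\lambda_M$ belongs to
an explicit group isomorphic to $\IT\times(\Z/(p-1)\Z\rtimes\Z/2\Z)$, and
$\vartheta_q$ is induced by multiplication by a divisor $q\equiv1\bmod(p-1)$ of a
power of $p$. Nothing is assumed about $\alpha^{-1}$, and $\alpha$ need not respect
the diagonal or the gauge action. By Theorem~\ref{thm:sharp}, the result becomes
false, for every $p$, if $o(p^{-k})$ is replaced by $\varepsilon p^{-k}$ with any
fixed $\varepsilon>0$. We do not attempt to list the extendible automorphisms
beyond this threshold.

Condition \eqref{eq:R} holds trivially for polynomial automorphisms, hence for all
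localized and all permutative ones. For these classes we can also say where $v$
lies, see Corollaries~\ref{cor:poly} and~\ref{cor:loc}. The automorphisms
$\vartheta_q$ contribute a free abelian subgroup of $\Out\CO_p$ whose rank is one
less than the number of prime divisors of $p$, see Corollary~\ref{cor:out}. They
first appear for $p=6$. In the Bogolubov case we recover \cite[Theorem~5.8]{ACRS}
with a correction: for $p\geq3$ its list omits the automorphisms
$u\mapsto\omega u$, $s\mapsto s$ with $\omega^{p-1}=1\neq\omega$, see
Remark~\ref{rem:correction}.

As in \cite{ACRS}, the task is to compare $\alpha(u)$ with $u$. We do so on the
trees formed by the orbits of $\zeta\mapsto\zeta^p$ on the circle, which are
introduced in Section~\ref{sec:prelim}. The projection onto a branch commutes with
$\CQ_p$ up to compact operators, in the manner of the Fredholm modules of Julg and
Valette \cite{JV}. In Section~\ref{sec:branch} we average this projection over the
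isometries $\alpha(T_i)$ and prove that the result commutes with $\alpha(u)$
exactly. This is the only step that needs $o(p^{-k})$ rather than $O(p^{-k})$. It
adapts two familiar devices from ergodic theory, inducing and mass transport.

In Section~\ref{sec:eigen} we extract a continuous family of eigenvectors for
$\alpha(u)$ and show that the eigenvalue is an affine function of the parameter.
The second point uses normalizers as in Renault's theory of Cartan subalgebras
\cite{Ren2}. The closest earlier result is the description of the automorphisms of
$\CQ_2$ preserving $C^*(u)$ in \cite{OY}. Section~\ref{sec:ext} completes the proof
with a bounded distortion argument in the spirit of Liv\v{s}ic \cite{Liv}, and
Section~\ref{sec:sharp} contains the examples at the critical rate.

\section{Preliminaries and Notations}\label{sec:prelim}
We fix an integer $p\geq2$, not necessarily prime. The algebra $\CQ_p$ is universal
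for a unitary $u$ and an isometry $s$ with $su=u^ps$ and
$\sum_{i=0}^{p-1}u^iss^*u^{-i}=1$. It is simple, and $C^*(u)\cong C(\IT)$ is
maximal abelian in it \cite[Example~2.1 and Theorem~3.5]{ACRS}.

We write $\bo\doteq p-1$. For a word $\nu=\nu_1\cdots\nu_k$ in the letters
$0,\dots,\bo$, we have $T_\nu\doteq T_{\nu_1}\cdots T_{\nu_k}=u^{n_\nu}s^k$ with
$n_\nu\doteq\sum_j\nu_jp^{j-1}$. The relations give
\begin{equation}\label{eq:rel}
uT_i=T_{i+1}\ \ (i<\bo),\qquad uT_\bo=T_0u,\qquad u^pT_i=T_iu,
\end{equation}
and therefore, for every $m\geq1$,
\begin{equation}\label{eq:series}
u=\sum_{0\leq l<m}\ \sum_{i<\bo}T_0^lT_{i+1}T_i^*T_\bo^{*l}+T_0^muT_\bo^{*m}.
\end{equation}
The elements of the $*$-algebra $L\doteq\bigcup_kL_k$ are called
\emph{polynomials}. We put $\CF^k\doteq\lspan\{T_\mu T_\nu^*\mid|\mu|=|\nu|=k\}$
and $\varphi(x)\doteq\sum_iT_ixT_i^*$. The closure $\CF$ of $\bigcup_k\CF^k$ is the
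fixed-point algebra in $\CO_p$ of the gauge action $\gamma_z(u)=u$,
$\gamma_z(s)=zs$. Each unitary $w\in\CO_p$ defines an endomorphism
$\lambda_w(T_i)\doteq wT_i$ of $\CO_p$, called \emph{polynomial} if $w\in L$,
\emph{localized} if $w\in\bigcup_k\CF^k$, and \emph{Bogolubov} if
$w\in\CF^1=M_p(\C)$. An automorphism of $\CO_p$ is \emph{extendible} if it is the
restriction of an endomorphism of $\CQ_p$.

In the canonical representation $u\xi_n=\xi_{n+1}$, $s\xi_n=\xi_{pn}$ on
$\ell^2(\Z)$, the subspace $\ell^2(\Z_{\geq0})$ reduces $\CO_p$. If
$f(u)\in\CO_p$, then neither $f$ nor $\bar f$ has Fourier coefficients of negative
index. Hence
\begin{equation}\label{eq:meet}
\CO_p\cap C^*(u)=\C.
\end{equation}

\subsection{Standard automorphisms}
Besides inner automorphisms, there are two sources of examples.

\begin{example}\label{ex:bog}
Let $E$ be the exchange matrix, so that $\lambda_E(T_i)=T_{\bo-i}$. Conjugation by
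$\xi_n\mapsto\xi_{-1-n}$ extends $\lambda_E$ and sends $u$ to $u^*$. If
$\omega^{p-1}=1$, then $\omega u$ and $s$ satisfy the defining relations of
$\CQ_p$. The resulting automorphism extends $\lambda_{M_\omega}$, where
$M_\omega\doteq\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$. Thus $\lambda_M$
extends to an automorphism of $\CQ_p$ for every $M$ in the group
\[
\FM_p\doteq\{zM_\omega E^j\mid z\in\IT,\ \omega^{p-1}=1,\ j=0,1\}
\cong\IT\times(\Z/(p-1)\Z\rtimes\Z/2\Z).
\]
\end{example}

\begin{example}\label{ex:mult}
We write $q\mid p^\infty$ if $q$ is a positive integer with $qq'=p^k$ for some
positive integers $q',k$. Let $S_q\xi_n\doteq\xi_{qn}$ and
$\sigma_q(x)\doteq S_qxS_q^*$. Then $e_q\doteq\sigma_q(1)$ is the sum of the $q'$
projections $T_\nu T_\nu^*$ with $|\nu|=k$ and $q\mid n_\nu$, and
\[
\sigma_q(u)=u^qe_q,\qquad\sigma_q(T_i)=u^{qi}se_q .
\]
The last element is a polynomial, because $qi+pn_\nu<p^{k+1}$ for these $\nu$.
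Since $S_q^*xS_q=s^{*k}\sigma_{q'}(x)s^k$, the map $\sigma_q$ takes each of
$\CQ_p$, $\CO_p$ and $L$ isomorphically onto its corner by $e_q$.

The class $[1]$ has order $p-1$ in $K_0(\CO_p)$ by \cite{Cun2}, and
$[e_q]=q'[1]$. So if $e_q$ is the range projection of an isometry in $\CO_p$, then
$q\equiv q'\equiv1\bmod(p-1)$. Conversely, under this congruence $1$ is a sum of
$q'$ projections of the form $T_\mu T_\mu^*$, so there is an isometry $v_q\in L$
with $v_qv_q^*=e_q$. Then
\[
\vartheta_q(x)\doteq v_q^*\sigma_q(x)v_q
\]
is an automorphism of $\CQ_p$ that maps $\CO_p$ and $L$ onto themselves. Up to
conjugation by unitaries of $L$, it is independent of $v_q$, and we have
$\vartheta_q\vartheta_r=\vartheta_{qr}$ and $\vartheta_p=\operatorname{id}$. On
digits, multiplication by $q$ is a well-known cellular automaton, see \cite{Kop}.
\end{example}

\begin{definition}
An automorphism of $\CO_p$ is \emph{standard} if it equals
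$\Ad(v)\circ\vartheta_q\circ\lambda_M$ for a unitary $v\in\CO_p$, some
$q\mid p^\infty$ with $q\equiv1\bmod(p-1)$, and some $M\in\FM_p$.
\end{definition}

\subsection{Representations on trees}
Let $\CG$ be the Deaconu--Renault groupoid \cite{Dea} of $\zeta\mapsto\zeta^p$ on
$\IT$. It is the union of the compact open sets
\[
Z(j,l)\doteq\{(b,j-l,a)\mid a,b\in\IT,\ b^{p^j}=a^{p^l}\},\qquad j,l\geq0,
\]
where $(b,n,a)$ is an arrow with source $a$, range $b$ and degree $n$. The identity
function on the unit space $Z(0,0)=\IT$ and the function $p^{-1/2}1_{Z(1,0)}$
satisfy the relations for $u$ and $s$, and they generate $C_r^*(\CG)$ by the
Stone--Weierstrass theorem. Hence $\CQ_p=C_r^*(\CG)$. We regard elements of $\CQ_p$
as functions in $C_0(\CG)$, see \cite[II.4.2]{Ren1}. Restriction to the unit space
is a conditional expectation $\Theta\colon\CQ_p\to C^*(u)$.

Write $a\sim b$ if there is an arrow from $a$ to $b$, and $[a]$ for the class of
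$a$. Call $a$ \emph{generic} if it is not a root of unity. In this case the arrow
is unique, and we denote it by $(b,a)$. By compactness:
\begin{equation}\label{eq:free}
\parbox{0.84\textwidth}{If $\zeta$ is generic and $C\subset\CG\setminus Z(0,0)$ is
compact, then $\zeta$ has a neighbourhood $J$ such that no arrow of $C$ has both
source and range in $J$.}
\end{equation}
For generic $\zeta$, the regular representation $\pi_\zeta$ acts on
$H_\zeta\doteq\ell^2([\zeta])$ by
\[
\pi_\zeta(u)\delta_a=a\delta_a,\qquad
\pi_\zeta(s)\delta_a=p^{-1/2}\sum_{b^p=a}\delta_b,\qquad
\langle\pi_\zeta(x)\delta_a,\delta_b\rangle=x(b,a).
\]
If $\tau^{p^k}=1$, the unitary
$d_\tau\doteq\sum_{|\nu|=k}\bar\tau^{n_\nu}T_\nu T_\nu^*\in L$ satisfies
$ud_\tau=\tau d_\tau u$ and $\pi_\zeta(d_\tau)\delta_a=\delta_{\tau a}$.

An isometry $S$ is \emph{pure} if $S^{*m}\to0$ strongly. The use of purity in the
next lemma goes back to \cite[Section~4]{LL} and \cite[Remark~5.1]{ACRS}.

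\begin{lemma}\label{lem:pure}
\begin{enumerate}[(i)]
\item If a representation $\rho$ of $\CQ_p$ is irreducible on $\CO_p$, then
$\rho(T_0)$ and $\rho(T_\bo)$ are pure, and $\rho$ is determined by
$\rho|_{\CO_p}$.
\item For generic $a$ and $b$, the restrictions of $\pi_a$ and $\pi_b$ to $\CO_p$
are irreducible, and they are equivalent only if $a\sim b$.
\item An automorphism of $\CO_p$ has at most one extension to an endomorphism of
$\CQ_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $P_n$ be the strong limit of $\rho(u^ns^ms^{*m}u^{-n})$ as $m\to\infty$.
These projections are mutually orthogonal and unitarily equivalent, and
$\rho(T_i)P_n\rho(T_i)^*=P_{pn+i}$. Thus $\sum_{n\geq0}P_n$ commutes with
$\rho(\CO_p)$ and is orthogonal to $P_{-1}$, which forces all $P_n$ to vanish. For
$n=0,-1$ this is the purity claim. Now $\rho(u)$ is determined by
\eqref{eq:series}.

(ii) The operator $\pi_a(u)$ has simple eigenvalues and the graph on $[a]$ with
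edges $\{c,c^p\}$ is connected, so $\pi_a$ is irreducible. Since
$\|\pi_a(T_\nu)^*\delta_c\|=p^{-|\nu|/2}$, formula \eqref{eq:series} gives
$\pi_a(u)\in\pi_a(\CO_p)''$. If the restrictions are equivalent, then
$\pi_a\cong\pi_b$ by (i), and comparing the eigenvalues of $u$ gives $a\sim b$.

(iii) Apply (i) to the composition of an extension with $\pi_a$.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $\rho$ be an irreducible representation of $\CQ_p$ such that $\rho(u)$ has an
eigenvalue $c$. Then $\rho(u)$ is diagonalizable, and its eigenvalues are simple
and form the set $[c]$. If $c$ is generic, then $\rho\cong\pi_c$.
\end{lemma}
\begin{proof}
Let $K_b\doteq\ker(\rho(u)-b)$. By \eqref{eq:rel}, $\sqrt p\,\rho(s)^*$ restricts
to a unitary $K_b\to K_{b^p}$ with inverse $p^{-1/2}\sum_i\bar b^i\rho(T_i)$, and
$\rho(s)K_a\subset\bigoplus_{b^p=a}K_b$. So $\bigoplus_{b\sim c}K_b$ is the whole
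space. The graph on $[c]$ with an edge from each $b$ to $b^p$ has at most one
cycle, and none if $c$ is generic. Identify the spaces $K_b$ along a spanning tree.
Then all the above unitaries become the identity, with at most one exception $t$.
Every operator on $K_c$ that commutes with $t$ yields an element of
$\rho(\CQ_p)'$. Hence $\dim K_c=1$, and the claims follow.
\end{proof}

Let $\CE$ be the Hilbert $C(\IT)$-module obtained by completing $\CQ_p$ for the
inner product $\Theta(x^*y)$. The algebra $\CQ_p$ acts on it by left
multiplication. The fibres of $\xi\in\CE$ and $X\in\CL(\CE)$ at $a\in\IT$ are
denoted by $\xi_a$ and $X_a$. For generic $a$, the fibre of $\CE$ is $H_a$, the
left action is $\pi_a$, and the vector $x\in\CQ_p\subset\CE$ has fibre
$x_a=\pi_a(x)\delta_a$. The function $a\mapsto\|\xi_a\|$ is continuous, and so is
$a\mapsto\|X_a\|$ if $X$ is compact. An adjointable operator vanishes if its fibres
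vanish on a dense set.

Let $F$ and $\Pi_k$ be the projections on $\CE$ given by multiplication with the
indicator functions of the clopen sets
\[
\bigcup_{j\geq0}Z(j,0)\qquad\text{and}\qquad B_k\doteq\bigcup_{j,l\leq k}Z(j,l).
\]
For generic $\zeta$, the operator $F_\zeta$ projects onto the \emph{branch}
$\{b\mid b^{p^j}=\zeta\text{ for some }j\geq0\}$ of the tree $[\zeta]$. We have
$B_kB_j\subset B_{k+j}$, the degree is at most $k$ on $B_k$, and $B_k$ contains at
most $N_k\doteq(k+1)^2p^k$ arrows with a given source, or with a given range.
Computing in the generic fibres, one finds
\begin{equation}\label{eq:F}
[F,u]=0,\qquad F-\varphi(F)=\Pi_0,\qquad[F,T_i]=\Pi_0T_i,\qquad
\Pi_0x\Pi_0=\Theta(x)\Pi_0 .
\end{equation}
As $\Pi_0$ has rank one, $[F,x]$ is compact for every $x\in\CQ_p$.

\begin{lemma}\label{lem:comm}
For $y\in L_k$ we have $[F,y]=\Pi_k[F,y]\Pi_k$ and $\|[F,y]\|\leq\|y\|$.
\end{lemma}
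\begin{proof}
Let $\zeta$ be generic. A nonzero matrix entry of $[F,y]_\zeta$ links a point $a$
in the branch, say $a^{p^m}=\zeta$, to a point $b$ outside it, with
$b^{p^j}=a^{p^l}$ for some $j,l\leq k$. Then $m<l$ and $b^{p^j}=\zeta^{p^{l-m}}$,
so $(a,\zeta),(b,\zeta)\in B_k$. The norm estimate follows from
$[F,y]=Fy(1-F)-(1-F)yF$.
\end{proof}

\subsection{Rapidly approximable elements}
Put
\[
\CP_m\doteq\lspan\{T_\mu u^jT_\nu^*\mid|\mu|,|\nu|,|j|\leq m\},\qquad
\CK_m\doteq\lspan\CP_m\Pi_0\CP_m\subset\CL(\CE).
\]
By \eqref{eq:rel}, $\CP_m\CP_l\subset\CP_{m+l}$. The space $\Theta(\CP_m)$ is
spanned by powers $u^n$ with $|n|\leq(m+1)p^m$, and
$u^n=\sum_{|\nu|=m}u^nT_\nu T_\nu^*$ then belongs to $\CP_{m+1}$. With
\eqref{eq:F}, this shows that $[F,\CP_m]\subset\CK_m$, that operators in $\CK_m$
map $\CP_m\subset\CE$ into $\CP_{3m+1}$, and that a product of $d$ elements of
$\CK_m$ lies in $\CK_{3dm}$ for $m\geq1$.

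An element of a normed space is \emph{rapidly approximable} by an increasing
sequence of subspaces if its distance to the $m$-th one is $O(m^{-N})$ for every
$N$. It suffices to have this bound for the distance to the $Cm^2$-th one, with $C$
fixed. We write $\CQ^\infty\subset\CQ_p$ and $\CE^\infty\subset\CE$ for the
elements that are rapidly approximable by $(\CP_m)$, and
$\CK^\infty\subset\CL(\CE)$ for those that are rapidly approximable by $(\CK_m)$.
By the inclusions above, $\CQ^\infty$ and $\CK^\infty$ are $*$-algebras acting on
$\CE^\infty$, and $\CK^\infty$ is a $\CQ^\infty$-bimodule. Moreover
$\sigma_q(\CP_m)\subset\CP_{Cm}$, so $\sigma_q(\CQ^\infty)\subset\CQ^\infty$. For
$f\in C(\IT)$, let $\osc_f$ be the modulus of continuity of
$\theta\mapsto f(e^{2\pi\ii\theta})$.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}[(i)]
\item If $x$ is a self-adjoint element of $\CQ^\infty$ or of $\CK^\infty$, and
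$h\in C_c^\infty(\R\setminus\{0\})$, then $h(x)$ lies in the same algebra.
\item If $f(u)\in\CQ^\infty$, then $\sum_{k\geq1}\osc_f(p^{-k})<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose self-adjoint approximants $x_m$ in $\CP_m$ or $\CK_m$, and polynomials
$h_m$ of degree $m$ without constant term that are within $O(m^{-N})$ of $h$ on a
large interval. As $h$ is operator Lipschitz, $\|h(x)-h_m(x_m)\|=O(m^{-N})$, and
$h_m(x_m)$ lies in $\CP_{3m^2}$ or $\CK_{3m^2}$.

(ii) Applying $\Theta$, we see that $f$ is within $O(m^{-2})$ of a trigonometric
polynomial of degree at most $(m+1)p^m$. Bernstein's inequality with
$m=\lfloor k/2\rfloor$ gives $\osc_f(p^{-k})=O(k^{-2})$.
\end{proof}

\section{Averaging the projection onto a branch}\label{sec:branch}
In this section and the next, $\alpha$ is an endomorphism of $\CQ_p$ that restricts
to an automorphism of $\CO_p$ satisfying \eqref{eq:R}. We put
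\[
A_\nu\doteq\alpha(T_\nu),\qquad U\doteq\alpha(u),\qquad
\Psi(X)\doteq p^{-1}\sum_iA_i^*XA_i .
\]
By Lemma~\ref{lem:pure}, the $A_i$ and their adjoints act irreducibly on each
generic fibre, and $A_0$ and $A_\bo$ are pure there. We omit $\pi_\zeta$ from the
notation when the fibre is understood. The aim is to show that averaging $F$ by
$\Psi$ produces an operator commuting with $U$.

By \eqref{eq:R}, we can write
\begin{equation}\label{eq:expansion}
A_i=\sum_{k\geq0}y_{i,k},\qquad y_{i,k}\in L_k,\qquad
\|y_{i,k}\|\leq\varepsilon_kp^{-k},\qquad\varepsilon_k\to0.
\end{equation}
After enlarging the $\varepsilon_k$, we may assume that
$\varepsilon_{k+1}\leq\varepsilon_k\leq2\varepsilon_{k+1}$. Let
$\Lambda\doteq\sum_k\varepsilon_kp^{-k}\Pi_k$, which we also view as a function on
$\CG$. For generic $\zeta$ and $\chi,\chi'\in H_\zeta$, Lemma~\ref{lem:comm} yields
\begin{equation}\label{eq:weight}
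|\langle[F_\zeta,A_i]\chi,\chi'\rangle|\leq
\tfrac12\langle\Lambda_\zeta\chi,\chi\rangle
+\tfrac12\langle\Lambda_\zeta\chi',\chi'\rangle .
\end{equation}
If $(\zeta,a)\in B_j$, then $B_kB_j\subset B_{k+j}$ gives
\begin{equation}\label{eq:base}
\Lambda_\zeta\leq(2p)^j\Lambda_a\quad\text{on }H_\zeta=H_a .
\end{equation}

Since nothing is assumed about $\alpha^{-1}$, we have no rate for the purity of
$A_0$ and $A_\bo$. We therefore count a run of either letter as a single step.

\begin{definition}
A \emph{break} in a word is an occurrence of two consecutive letters other than
$00$ and $\bo\bo$. For $n\geq1$, let $\CW_n$ be the set of words with exactly $n$
breaks whose last two letters form a break. For generic $a$, put
\[
\ell_n(a)\doteq\sum_{\nu\in\CW_n}
\langle\Lambda_aA_\nu\delta_a,A_\nu\delta_a\rangle\in[0,\infty].
\]
\end{definition}

No word of $\CW_n$ is a proper initial segment of another. So the $A_\nu$ with
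$\nu\in\CW_n$ have orthogonal ranges. Integrals over $\IT$ refer to the normalized
Haar measure.

\begin{lemma}\label{lem:transport}
We have $N^{-1}\sum_{n=1}^N\int\ell_n(a)\,da\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
For generic $a\sim b$, let
\[
\phi_N(b,a)\doteq\frac1N\sum_{n=1}^N\sum_{\nu\in\CW_n}|A_\nu(b,a)|^2 .
\]
This is a Borel function on the generic part of $\CG$. Orthogonality of the ranges
gives
\begin{equation}\label{eq:stoch}
\sum_{a\sim b}\phi_N(b,a)\leq1.
\end{equation}
We have to show that $\int\sum_{b\sim a}\Lambda(b,a)\phi_N(b,a)\,da\to0$. Fix $K$
and split the series defining $\Lambda$ at $k=K$.

The part with $k>K$ is at most $2\varepsilon_Kp^{-\deg(b,a)}$, since
$\deg\leq k$ on $B_k$. Along a bisection of degree $n$ we have $db=p^{-n}da$.
Partitioning $\CG$ into Borel bisections, we obtain
\[
\int\sum_{b\sim a}p^{-\deg(b,a)}\phi_N(b,a)\,da
=\int\sum_{a\sim b}\phi_N(b,a)\,db\leq1 .
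\]
So this part contributes at most $2\varepsilon_K$, for every $N$. As
$\varepsilon_K\to0$, it remains to prove that
\begin{equation}\label{eq:near}
\int\sum_{b\,:\,(b,a)\in B_K}\phi_N(b,a)\,da\to0 .
\end{equation}

Fix a generic $a$, let $P$ be the projection onto $\C\delta_a$, and put
$Y_n\doteq\sum_{\nu\in\CW_n}A_\nu PA_\nu^*$. Let $n\geq2$ and let $i,j$ be letters.
Set $n'\doteq n-1$ if $ij$ is a break, and $n'\doteq n$ otherwise. Then
$ij\nu\in\CW_n$ if and only if $j\nu\in\CW_{n'}$, which gives
$Y_nA_iA_j=A_iY_{n'}A_j$. Hence every weak limit point $Y=Y^*$ of the contractions
$N^{-1}\sum_{n\leq N}Y_n$ satisfies $YA_iA_j=A_iYA_j$ for all $i,j$. It follows
that $Y$ commutes with the $A_i$, so it is a scalar. Comparing diagonal entries, we
get
\begin{equation}\label{eq:flat}
\phi_N(b,a)-\phi_N(a,a)\to0\quad\text{for all generic }a\sim b .
\end{equation}
By \eqref{eq:stoch}, $\sum_{\tau^{p^k}=1}\phi_N(b,\tau b)\leq1$. We integrate over
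$b$ and use \eqref{eq:flat} with dominated convergence to find
$\limsup_Np^k\int\phi_N(b,b)\,db\leq1$ for every $k$. Thus
$\int\phi_N(a,a)\,da\to0$. The sum in \eqref{eq:near} has at most $N_K$ terms, so
\eqref{eq:near} follows from another application of \eqref{eq:flat}.
\end{proof}

\begin{proposition}\label{prop:commute}
For almost every $\zeta\in\IT$, a subsequence of $(\Psi^k(F)_\zeta)_k$ converges
weakly to an operator that commutes with $\pi_\zeta(U)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:transport}, there are $k_j\to\infty$ such that
$\sum_{n=1}^{k_j+2}\ell_n(a)=o(k_j)$ for almost every $a$. The saturation of a null
set under $\sim$ is null, so for almost every generic $\zeta$ this holds for all
$a\sim\zeta$. We fix such a $\zeta$ and work on $H_\zeta$, writing $F$ for
$F_\zeta$.

\emph{Step 1: a fixed-point equation.} Fix a Banach limit, and let $F'$ and $F''$
be the corresponding weak limits of $A_0^{*m}FA_0^m$ and $A_\bo^{*m}FA_\bo^m$. Then
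$A_0^*F'A_0=F'$ and $A_\bo^*F''A_\bo=F''$. We have $A_0^mU=UA_\bo^m$, the operator
$U^*FU-F$ is compact, and $A_\bo$ is pure. Therefore
\begin{equation}\label{eq:conj}
U^*F'U=F''.
\end{equation}
In particular $A_i^*F''A_i=A_{i+1}^*F'A_{i+1}$ for $i<\bo$. By telescoping, the
difference $D\doteq F''-F'$ satisfies
\begin{equation}\label{eq:fixed}
D=\sum_iA_i^*DA_i .
\end{equation}
We are going to show that $D=0$.

\emph{Step 2: test vectors.} For $m\geq2$, the projections $A_\mu A_\mu^*$ with
$\mu\in\CW_1$ and $|\mu|\leq m$ add up to $1-A_0^mA_0^{*m}-A_\bo^mA_\bo^{*m}$. By
purity, the vectors $A_\mu\delta_a$ with $\mu\in\CW_1$ and $a\sim\zeta$ span a
dense subspace. Fix $\psi$ in this subspace and put
\[
h(\nu)\doteq\langle\Lambda_\zeta A_\nu\psi,A_\nu\psi\rangle,\qquad
\Delta(\nu)\doteq\langle DA_\nu\psi,A_\nu\psi\rangle .
\]
Let $r_n$ be the sum of $h(\nu)$ over all nonempty words with exactly $n$ breaks.
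For such a word $\nu$ and $\mu\in\CW_1$ we have $\nu\mu\in\CW_{n+1}\cup\CW_{n+2}$.
By \eqref{eq:base}, $r_n\leq C\sum_a(\ell_{n+1}(a)+\ell_{n+2}(a))$, where $C$ and
the finite range of $a$ depend only on $\psi$. Hence
\begin{equation}\label{eq:r}
r_n<\infty\ \text{ for all }n\geq0,\qquad\sum_{n\leq k_j}r_n=o(k_j).
\end{equation}
By \eqref{eq:weight}, the numbers $\langle FA_{i\nu}\psi,A_{i\nu}\psi\rangle$ and
$\langle FA_\nu\psi,A_\nu\psi\rangle$ differ by at most $(h(\nu)+h(i\nu))/2$.
Summing along the words $0^m\nu$ and $\bo^m\nu$, we get
\begin{align}
|\langle(F'-F)A_\nu\psi,A_\nu\psi\rangle|&\leq\sum_{m\geq0}h(0^m\nu),
\label{eq:Fbound}\\
|\Delta(\nu)|&\leq\sum_{m\geq0}\bigl(h(0^m\nu)+h(\bo^m\nu)\bigr).\label{eq:Dbound}
\end{align}

\emph{Step 3: $D=0$.} Let $\CV_0$ be the set of letters. For $n\geq1$, let $\CV_n$
be the set of words with exactly $n$ breaks whose first two letters form a break. A
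nonempty word with at least $n$ breaks has exactly one final segment in $\CV_n$.
Put $V_n\doteq\sum_{\nu\in\CV_n}|\Delta(\nu)|$. The words $0^m\nu$ with $m\geq0$
and $\nu\in\CV_n$ are distinct and have $n$ or $n+1$ breaks, and the same holds
with $\bo$ in place of $0$. So \eqref{eq:Dbound} gives $V_n\leq2(r_n+r_{n+1})$, and
$\liminf_nV_n=0$ by \eqref{eq:r}.

On the other hand, $V_n$ is nondecreasing. Indeed, \eqref{eq:fixed} says that
$\Delta(\nu)=\sum_i\Delta(i\nu)$. Let $\nu\in\CV_n$ have first letter $t$. If
$t\notin\{0,\bo\}$, all the words $i\nu$ lie in $\CV_{n+1}$. If $t\in\{0,\bo\}$, we
iterate to obtain
\[
\Delta(\nu)=\Delta(t^l\nu)+\sum_{0\leq m<l}\ \sum_{i\neq t}\Delta(it^m\nu),
\]
and all the words $it^m\nu$ lie in $\CV_{n+1}$. By \eqref{eq:Dbound},
$|\Delta(t^l\nu)|$ is at most twice the sum of $h$ over the words of length greater
than $l$ with at most $n+1$ breaks. This tends to $0$ as $l\to\infty$, by
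\eqref{eq:r}. In both cases $|\Delta(\nu)|$ is thus bounded by the sum of
$|\Delta|$ over the words in $\CV_{n+1}$ ending in $\nu$, which proves
$V_n\leq V_{n+1}$. We conclude that $|\langle D\psi,\psi\rangle|\leq V_0=0$. As
$\psi$ ranges over a dense subspace, $D=0$.

\emph{Step 4: the limit.} By \eqref{eq:conj}, $F'$ commutes with $U$. Since
$A_i=U^iA_0$, we get $A_i^*F'A_i=F'$ for all $i$. Averaging \eqref{eq:Fbound} over
the words of length $k$ yields
\[
|\langle(F'-\Psi^k(F))\psi,\psi\rangle|\leq p^{-k}\sum_{n\leq k}r_n .
\]
By \eqref{eq:r}, the contractions $\Psi^{k_j}(F)$ converge weakly to $F'$.
\end{proof}

\section{Eigenvectors for the image of the generating unitary}\label{sec:eigen}
We keep the notation of Section~\ref{sec:branch}. We need eigenvectors of $U$ that
lie in $\CQ_p$, and not merely in $\CE$. If $X\in\CL(\CE)$ maps $\CE$ boundedly
into $\CQ_p$, we write $\tn{X}\geq\|X\|$ for the norm of this map. We call $X$
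\emph{regularizing} if it is rapidly approximable by $(\CK_m)$ in this norm.
Regularizing operators belong to $\CK^\infty$, map $\CE^\infty$ into $\CQ^\infty$,
and form a $\CQ^\infty$-bimodule. Note that $A_i\in\CQ^\infty$, whereas nothing of
this kind is known about $U$.

\begin{lemma}\label{lem:G}
The sequence $\Psi^n(F)$ converges in norm to a self-adjoint operator
$G\in\CL(\CE)$ that commutes with $U$. The operators $G-F$ and $[F,A_i]$ are
regularizing.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_d\in\CE$ be supported in $B_k$, so that they belong to $\CQ_p$.
For $\chi$ in a generic fibre, the Cauchy--Schwarz inequality gives
\[
\sum_j\sum_b\Bigl|\sum_af_j(b,a)\chi(a)\Bigr|^2\leq
N_k\sum_a|\chi(a)|^2\sum_{j,b}|f_j(b,a)|^2 .
\]
Hence
\begin{equation}\label{eq:schur}
\Bigl\|\sum_jf_j^*f_j\Bigr\|\leq N_k\sup_a\sum_j\|(f_j)_a\|^2 .
\end{equation}
With Lemma~\ref{lem:comm}, the case $d=1$ shows that
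$\tn{[F,y_{i,k}]}\leq\varepsilon_0(k+1)p^{-k/2}$. As $[F,y_{i,k}]\in\CK_k$, the
operator $[F,A_i]$ is regularizing.

Since $\Psi(F)-F=p^{-1}\sum_iA_i^*[F,A_i]$, we have
\[
\Psi^{n+1}(F)-\Psi^n(F)=\sum_{k\geq0}R_{n,k},\qquad
R_{n,k}\doteq p^{-n-1}\sum_i\sum_{|\nu|=n}A_{i\nu}^*[F,y_{i,k}]A_\nu .
\]
Fix $i$ and $\xi\in\CE$ with $\|\xi\|\leq1$, and put
$f_\nu\doteq[F,y_{i,k}]A_\nu\xi$ for $|\nu|=n$. In each fibre the $p^n$ vectors
$A_\nu\xi_a$ are orthogonal, and $[F,y_{i,k}]_a$ has rank at most $N_k$. Thus
$\sum_\nu\|(f_\nu)_a\|^2\leq\varepsilon_0^2p^{-2k}\min(p^n,N_k)$. In $\CQ_p$ we
have $\|\sum_\nu A_{i\nu}^*f_\nu\|\leq p^{n/2}\|\sum_\nu f_\nu^*f_\nu\|^{1/2}$, so
\eqref{eq:schur} leads to
\[
\tn{R_{n,k}}\leq\varepsilon_0p^{-n/2-k}N_k^{1/2}\min(p^n,N_k)^{1/2}
\leq\varepsilon_0(k+1)^2p^{-\max(n,k)/2}.
\]
Therefore $G$ exists, and $G-F=\sum_{n,k}R_{n,k}$ converges for $\tn{\cdot}$. Keep
only the terms with $n,k\leq m$, and replace each $A_j$ in the factors $A_{i\nu}^*$
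and $A_\nu$ by $\sum_{l\leq m}y_{j,l}$, which is within $\varepsilon_0p^{-m}$ of
it. This produces an element of $\CK_{m(m+2)}$ whose $\tn{\cdot}$-distance to
$G-F$ decays exponentially in $m$. So $G-F$ is regularizing. Finally,
$[G,U]_\zeta=0$ on a dense set by Proposition~\ref{prop:commute}.
\end{proof}

\begin{lemma}\label{lem:field}
There are $x\in\CQ^\infty$, a nonempty open arc $J\subset\IT$ and a continuous map
$g\colon J\to\IT$ such that $\|x_a\|\geq1$ and $U_ax_a=g(a)x_a$ for all $a\in J$.
\end{lemma}
\begin{proof}
The operators $A_i^*[G,A_j]=A_i^*GA_j-\delta_{i,j}G$ are regularizing by
Lemma~\ref{lem:G}, and their linear span is self-adjoint. They commute with $U$,
because $A_jU=U^pA_j$. Fix a generic $\zeta$. If they all vanished at $\zeta$, then
$G_\zeta$ would commute with the $A_j$ and be a scalar. This is impossible, since
$G_\zeta-F_\zeta$ is compact and $F_\zeta$ has infinite rank and corank. So there
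is a self-adjoint regularizing operator $\Omega$ that commutes with $U$ and
satisfies $\Omega_\zeta\neq0$.

Choose a real $h_1\in C_c^\infty(\R\setminus\{0\})$ such that the fibre at $\zeta$
of $X\doteq h_1(\Omega)\in\CK^\infty$ is the spectral projection for one nonzero
eigenvalue of $\Omega_\zeta$. Its range is finite-dimensional, so it contains a
unit vector $\psi$ with $U_\zeta\psi=c\psi$ for some $c\in\IT$. By
Lemma~\ref{lem:eigen}, the eigenvalue $c$ of $U_\zeta$ is simple.

We claim that $UX\in\CK^\infty$. Since $\Omega$ is compact and $h_1$ vanishes near
$0$, the fibres $X_a$ have bounded rank, and hence bounded Hilbert--Schmidt norm.
For $|\nu|=m$ we have $A_\nu^*X=A_0^{*m}XU^{-n_\nu}$. So the $p^m$ terms in
$\sum_{|\nu|=m}\|(A_\nu^*X)_a\|_2^2=\|X_a\|_2^2$ are equal, and
$\|A_\bo^{*m}X\|=O(p^{-m/2})$. Applying $\alpha$ to \eqref{eq:series}, we find
\[
UX=\sum_{0\leq l<m}\ \sum_{i<\bo}A_0^lA_{i+1}A_i^*A_\bo^{*l}X+O(p^{-m/2}).
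\]
Replacing the $A_i$ and $X$ by approximants in $L_m$ and $\CK_m$ proves the claim.

Now $Y\doteq\frac12(\bar cU+cU^*)X$ is a self-adjoint element of $\CK^\infty$ that
commutes with $U$ and $\Omega$. The number $1$ is a simple isolated eigenvalue of
$Y_\zeta$, with eigenvector $\psi$. Take a real
$h_2\in C_c^\infty(\R\setminus\{0\})$ that equals $1$ near $1$ and vanishes near
the rest of the spectrum of $Y_\zeta$. By continuity of the fibre norms of compact
operators, $h_2(Y)_a$ is a projection of rank one for all $a$ near $\zeta$. Pick
$y\in\bigcup_m\CP_m$ with $y_\zeta\not\perp\psi$, and let
$x\doteq\Omega h_2(Y)y$. Then $x\in\CQ^\infty$ because $\Omega$ is regularizing,
and $x_\zeta\neq0$. For $a$ near $\zeta$, the vector $x_a$ spans the range of
$h_2(Y)_a$, so it is an eigenvector of $U_a$. The eigenvalue
$g(a)=\Theta(x^*Ux)(a)/\Theta(x^*x)(a)$ is continuous. It remains to rescale $x$.
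\end{proof}

\begin{proposition}\label{prop:affine}
There are $q\mid p^\infty$, $M\in\FM_p$ and $0\neq x'\in\CQ^\infty$ with
$\alpha(\lambda_M(u))x'=x'u^q$.
\end{proposition}
\begin{proof}
Let $x$, $J$ and $g$ be as in Lemma~\ref{lem:field}. We shrink $J$ so that $J$ and
$g(J)$ lie in half circles. For $\tau$ with $\tau^{p^k}=1$ for some $k$, put
$K_\tau\doteq x^*\alpha(d_\tau)x\in C_0(\CG)$. The following holds for generic
$a,b\in J$.
\begin{enumerate}[(a)]
\item If $a\sim b$, then $g(a)\sim g(b)$. The converse holds if $g(a)$ is generic.
\item Let $a\sim b$. Then $|K_\tau(b,a)|\geq1$ if $g(b)=\tau g(a)$, and
$K_\tau(b,a)=0$ otherwise.
\end{enumerate}
The first part of (a) is Lemma~\ref{lem:eigen} for $\pi_a\circ\alpha$. For the
second part, that lemma gives
$\pi_a\circ\alpha\cong\pi_{g(a)}\cong\pi_b\circ\alpha$, and
Lemma~\ref{lem:pure}(ii) applies because $\alpha(\CO_p)=\CO_p$. For (b), note that
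$K_\tau(b,a)=\langle\alpha(d_\tau)x_a,x_b\rangle$. The two vectors are eigenvectors
of $\pi_a(U)$ for the eigenvalues $\tau g(a)$ and $g(b)$, and these are simple.

\emph{Step 1: $g$ is injective on a smaller arc.} By \eqref{eq:free} we can shrink
$J$ so that every arrow with source and range in $J$ on which $|K_1|\geq1$ is a
unit. By (b), $g$ is then injective on $J\cap[a]$ for each generic $a$. As the
classes are dense, $g$ is constant on no subarc. If $g$ were not injective, it
would therefore take uncountably many values at least twice. All but countably many
values are generic and have only generic preimages, and these preimages lie in one
class by (a). This is a contradiction.

\emph{Step 2: $g$ is affine.} Lift $g$ along $\theta\mapsto e^{2\pi\ii\theta}$ to a
homeomorphism $\hat g\colon I\to I'$ of open intervals. Let $\Gamma$ be the group
of maps $\theta\mapsto p^j\theta+t$ with $j\in\Z$ and $t\in\Z[1/p]$. Its orbits are
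the lifts of the classes $[a]$. Near any arrow of $\CG$, the range is obtained from
the source by a fixed element of $\Gamma$.

Let $t\in\Z[1/p]$ be small and $\tau\doteq e^{2\pi\ii t}$. The map
$\kappa(a)\doteq g^{-1}(\tau g(a))$ is defined on an open subarc. Given a point
$a_0$ in it, choose $a_j\to a_0$ such that $a_j$, $\kappa(a_j)$ and $g(a_j)$ are
generic. By (a) and (b), we have $\kappa(a_j)\sim a_j$ and
$|K_\tau(\kappa(a_j),a_j)|\geq1$. Since $K_\tau\in C_0(\CG)$, these arrows
accumulate at an arrow from $a_0$ to $\kappa(a_0)$, and $K_\tau$ has no zeros on a
small open bisection around it. By (b) and continuity, this bisection implements
$\kappa$ near $a_0$.

Thus $\theta\mapsto\hat g^{-1}(\hat g(\theta)+t)$ agrees locally with elements of
$\Gamma$, and hence with a single one, its domain being an interval. As $t\to0$ it
tends to the identity, so its slope $p^j$ equals $1$ for small $t$. This means
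that, for all small $t\in\Z[1/p]$, the difference
$\hat g^{-1}(\theta+t)-\hat g^{-1}(\theta)$ is independent of $\theta$ and lies in
$\Z[1/p]$. By continuity, $\hat g(\theta)=r\theta+c$ with $r^{-1}\in\Z[1/p]$ and
$c\in\R$.

\emph{Step 3: the coefficients.} Suppose that an element
$\theta\mapsto p^j\theta+t$ of $\Gamma$ maps some point of $I$ into $I$. Its
conjugate by $\hat g$ is $\theta\mapsto p^j\theta+rt+(1-p^j)c$. By (a), this
conjugate agrees with one element of the countable group $\Gamma$ at uncountably
many points, so it belongs to $\Gamma$. Taking $j=0$ and then $j=1$, we see that
$r\in\Z[1/p]$ and $(p-1)c\in\Z[1/p]$.

In particular $r$ is a unit of $\Z[1/p]$, so $rp^k=\pm q$ for some $k\geq0$ and
$q\mid p^\infty$. Since $\Z[1/p]=\Z+(p-1)\Z[1/p]$, there is $t\in\Z[1/p]$ with
$(p-1)(rt+c)\in\Z$. Put $\tau\doteq e^{2\pi\ii t}$ and
$\omega\doteq e^{2\pi\ii(rt+c)}$. Then $\omega^{p-1}=1$, and
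$g(\tau a^{p^k})=\omega a^{\pm q}$ for all $a$ in some open arc. Let $\chi\neq0$ be
a smooth function supported in this arc, and set
$x'\doteq xd_\tau s^{*k}\chi(u)\in\CQ^\infty$. For generic $a$ we have
$x'_a=p^{-k/2}\chi(a)x_b$ with $b=\tau a^{p^k}$. Hence $x'\neq0$ and
$Ux'=\omega x'u^{\pm q}$. Finally, choose $M\in\FM_p$ with
$\lambda_M(u)=(\bar\omega u)^{\pm1}$.
\end{proof}

\section{Extendability of automorphisms}\label{sec:ext}
\subsection{The classification}
The automorphisms of $\CQ_p$ fixing $u$ are given by $s\mapsto f(u)s$ with
$f\in C(\IT,\IT)$, see \cite[Theorem~6.2]{ACRS}. The next result reduces our
problem to such an automorphism, and then uses the invariance of $\CO_p$ to make
$f$ constant.

\begin{proposition}\label{prop:gauge}
Let $\beta\colon\CQ_p\to\CQ_p$ be a $*$-homomorphism such that
$e\doteq\beta(1)\in\CO_p$, $\beta(\CO_p)=e\CO_pe$ and $\beta(L)\subset\CQ^\infty$.
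Suppose that $\beta(u)y=yu$ for some $0\neq y\in\CQ^\infty$. Then there are
$z\in\IT$ and an isometry $v\in\CO_p$ with $\beta(x)=v\gamma_z(x)v^*$ for all
$x\in\CQ_p$.
\end{proposition}
\begin{proof}
\emph{Step 1: an isometric intertwiner.} Let
$\mathcal X\doteq\{y\in\CQ^\infty\mid\beta(u)y=yu\}\subset e\CQ_p$. For
$y,y'\in\mathcal X$, the element $y^*y'$ commutes with $u$, so it lies in
$C^*(u)=C(\IT)$. The map $y\mapsto\beta(d_\tau)yd_\tau^*$ preserves $\mathcal X$
and rotates the function $y^*y$ by $\tau$. So there are
$y_1,\dots,y_d\in\mathcal X$ such that the matrix function $(y_i^*y_j)_{i,j}$
vanishes nowhere on $\IT$.

For generic $a$, the representation $\pi_a\circ\beta$ on $\pi_a(e)H_a$ is
irreducible, and $\beta(u)(y_j)_a=a(y_j)_a$. By Lemma~\ref{lem:eigen}, the vectors
$(y_j)_a$ span a line. Hence the matrix $(y_i^*y_j)$ has rank one at the generic
points, and everywhere by continuity. Its range is a line bundle over $\IT$, which
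has a nowhere vanishing section. Approximating the coordinates of this section by
trigonometric polynomials $\chi_j$, we obtain
$y\doteq\sum_jy_j\chi_j(u)\in\mathcal X$ with $y^*y$ invertible. By
Lemma~\ref{lem:smooth}, the isometry $W\doteq y(y^*y)^{-1/2}$ belongs to
$\mathcal X$. For generic $\zeta$, the vectors $W\delta_a$ with $a\sim\zeta$ form a
basis of $\pi_\zeta(e)H_\zeta$ by Lemma~\ref{lem:eigen}. So $WW^*=e$.

The unital endomorphism $W^*\beta(\cdot)W$ fixes $u$. By \eqref{eq:rel}, the
unitary $\sum_iW^*\beta(T_i)WT_i^*\in\CQ^\infty$ commutes with $u$, so it equals
$f(u)$ for some $f\in C(\IT,\IT)$. Writing
$f_k(b)\doteq f(b)f(b^p)\cdots f(b^{p^{k-1}})$, we have
\[
\beta(T_\nu)=Wf_k(u)T_\nu W^*\quad\text{for }|\nu|=k .
\]

\emph{Step 2: moving $W$ into $\CO_p$.} Fix a generic $\zeta$ and consider the
isometries
\[
t_k\doteq p^{-k/2}\sum_{0\leq n<p^k}\bar\zeta^nu^ns^k\in L,\qquad
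\text{for which}\quad\|(u-\zeta)t_k\|\leq2p^{-k/2}.
\]
By Lemma~\ref{lem:pure}(ii), there is $x\in\CO_p$ with $\Theta(xW)(\zeta)=1$. Let
$0\leq\chi\leq1$ be continuous with $\chi(\zeta)=1$. Then
$\|(1-\chi(u))t_k\|\to0$. Approximating $xW$ by compactly supported functions and
using \eqref{eq:free}, we can make $\|\chi(u)(xW-1)\chi(u)\|$ arbitrarily small by
shrinking the support of $\chi$. Consequently $\|t_k^*(xW-1)f_k(u)t_k\|\to0$, that
is,
\begin{equation}\label{eq:approx}
\|t_k^*x\beta(t_k)-t_k^*f_k(u)t_kW^*\|\to0,\qquad
\text{where }t_k^*x\beta(t_k)\in\CO_p .
\end{equation}

For $\phi\in C(\IT)$, the element $s^{*k}\phi(u)s^k$ is the function
$c\mapsto p^{-k}\sum_{b^{p^k}=c}\phi(b)$ of $u$. Thus $t_k^*f_k(u)t_k=h_k(u)$ with
\[
h_k(\zeta^{p^k}e^{2\pi\ii\theta})
=\sum_{0\leq j<p^k}f_k\bigl(\zeta e^{2\pi\ii(\theta+j)/p^k}\bigr)\,
|\langle\eta_\theta,\eta_{-j}\rangle|^2,\qquad
\eta_\theta\doteq p^{-k/2}\bigl(e^{2\pi\ii n\theta/p^k}\bigr)_{0\leq n<p^k}.
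\]
The vectors $\eta_{-j}$ form an orthonormal basis of $\C^{p^k}$. So $|h_k|\leq1$,
with equality at $\theta=0$. Since
$\|\eta_\theta-\eta_{\theta'}\|\leq2\pi|\theta-\theta'|$, we also have
\[
\osc_{h_k}(\delta)\leq4\pi\delta+\sum_{l\geq1}\osc_f(p^{-l}\delta).
\]
By Lemma~\ref{lem:smooth}(ii), the right-hand side tends to $0$ with $\delta$. So a
subsequence of $(h_k)$ converges uniformly to a function $h$ of norm $1$, and
$h(u)W^*\in\CO_p$ by \eqref{eq:approx}. Then $|h|^2(u)\in\CO_p$, and $|h|=1$ by
\eqref{eq:meet}.

Thus $v\doteq Wh(u)^*$ is an isometry in $\CO_p$ with $vv^*=e$ and
$v^*\beta(u)v=u$. As before, the unitary $\sum_iv^*\beta(T_i)vT_i^*$ lies in
$C^*(u)$. Now it also lies in $\CO_p$, so it is a scalar $z$, and
$v^*\beta(\cdot)v=\gamma_z$.
\end{proof}

\begin{thm}\label{thm:main}
Let $p\geq2$, and let $\alpha$ be an automorphism of $\CO_p$ with
$\dist(\alpha(T_i),L_k)=o(p^{-k})$ for $0\leq i<p$. Then $\alpha$ extends to an
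endomorphism of $\CQ_p$ if and only if
\[
\alpha=\Ad(v)\circ\vartheta_q\circ\lambda_M
\]
for a unitary $v\in\CO_p$, some $q\mid p^\infty$ with $q\equiv1\bmod(p-1)$, and
some $M\in\FM_p$. The extension is then unique, and it is an automorphism.
\end{thm}
\begin{proof}
Standard automorphisms extend to automorphisms by Examples~\ref{ex:bog}
and~\ref{ex:mult}, and uniqueness is Lemma~\ref{lem:pure}(iii). Suppose that
$\alpha$ extends, and take $q$, $M$ and $x'$ from Proposition~\ref{prop:affine}.
Write $qq'=p^k$ and put $\beta\doteq\sigma_{q'}\circ\alpha\circ\lambda_M$. Then
$\beta(\CO_p)=e_{q'}\CO_pe_{q'}$, $\beta(L)\subset\CQ^\infty$, and
\[
\beta(u)\sigma_{q'}(x')=\sigma_{q'}(x')u^{p^k}.
\]
There is a word $\nu$ of length $k$ with $y\doteq\sigma_{q'}(x')T_\nu\neq0$, and
$\beta(u)y=yu$ by \eqref{eq:rel}. Proposition~\ref{prop:gauge} gives
$\beta=v_0\gamma_z(\cdot)v_0^*$ for an isometry $v_0\in\CO_p$ with range projection
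$e_{q'}$. By Example~\ref{ex:mult}, it follows that $q\equiv q'\equiv1\bmod(p-1)$
and
\[
\vartheta_{q'}\circ\alpha\circ\lambda_M=\Ad(v_{q'}^*v_0)\circ\gamma_z .
\]
We compose on the left with $\vartheta_q$. As $\vartheta_q\circ\vartheta_{q'}$ is
inner, we get $\alpha=\Ad(v)\circ\vartheta_q\circ\lambda_{zM^{-1}}$ for a unitary
$v\in\CO_p$.
\end{proof}

\subsection{Polynomial and localized automorphisms}
For these classes, the unitary $v$ is itself a polynomial.

\begin{lemma}\label{lem:poly}
If a unitary $v\in\CO_p$ satisfies $vLv^*\subset L$, then $v\in L$.
\end{lemma}
\begin{proof}
We have $w\doteq v\varphi(v)^*=\sum_ivT_iv^*T_i^*\in L$. Let $a$ be generic, and
let $H^0\subset H_a$ be the $L$-module of finitely supported vectors. Writing $F$
for $F_a$, consider the compact operator $X\doteq(1-F)vF$. By \eqref{eq:F},
\[
\varphi(X)=w^*X\varphi(F)+Y,\qquad Y\doteq([w^*,F]+\Pi_0w^*)v\varphi(F).
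\]
By Lemma~\ref{lem:comm}, the range of $Y$ is a finite-dimensional subspace of
$H^0$. The operator $\varphi(X)$ is unitarily equivalent to $p$ copies of $X$. So
the number $N$ of singular values of $X$ exceeding a given $\delta>0$ satisfies
$pN\leq N+\operatorname{rank}Y$, and $X$ has finite rank. Let $K$ be the image of
its range in $H_a/H^0$. Then $\sum_iT_iK\subset w^*K$, and the left-hand side has
dimension $p\dim K$. Hence $K=0$, and in particular $v\delta_a\in F_aH_a+H^0$.

The last space is invariant under $L$, by Lemma~\ref{lem:comm}. For
$\tau^p=1\neq\tau$, it therefore contains
$v\delta_{\tau a}=(vd_\tau v^*)v\delta_a$. This vector also lies in
$F_{\tau a}H_a+H^0$, and the branches at $a$ and $\tau a$ are disjoint. We conclude
that $v\delta_b$ is finitely supported for every generic $b$.

By Baire's theorem, one of the closed sets $\{b\in\IT\mid((1-\Pi_k)v)_b=0\}$
contains an arc. Finitely many rotations of this arc by $p$-power roots of unity
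$\tau$ cover $\IT$. Using $v\delta_{\tau b}=(vd_\tau v^*)v\delta_b$ again, we see
that $v$ is supported in a single set $B_k$. So $v$ has finitely many spectral
components for the gauge action. Each component $x$ lies in $\CO_p$ and is
supported in some $Z(j,l)$. For $|\mu|=j$ and $|\nu|=l$, the element
$T_\mu^*xT_\nu$ is supported on the unit space, so it is a scalar by
\eqref{eq:meet}. Thus $x\in L$.
\end{proof}

\begin{corollary}\label{cor:poly}
A polynomial automorphism of $\CO_p$ is extendible if and only if it equals
$\Ad(v)\circ\vartheta_q\circ\lambda_M$ as in Theorem~\ref{thm:main} with $v\in L$.
Its inverse is then polynomial as well.
\end{corollary}
\begin{proof}
Both $\vartheta_q$ and $\lambda_M$ map $L$ onto $L$, so Lemma~\ref{lem:poly}
applies to the unitary given by Theorem~\ref{thm:main}.
\end{proof}

\begin{lemma}\label{lem:equivariant}
Suppose that $\lambda_w=\Ad(v)\circ\vartheta_q\circ\lambda_M$ is standard and
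$w\in\CF$. Then $q$ is a power of $p$, and $\lambda_w=\Ad(v')\circ\lambda_M$ for a
unitary $v'\in\CF$. If $w\in\CF^k$ with $k\geq1$, then $v'\in\CF^{k-1}$.
\end{lemma}
\begin{proof}
The isometry $y\doteq v_qv^*$ has range projection $e_q$, and
$\lambda_w=y^*\sigma_q(\lambda_M(\cdot))y$. The maps $\lambda_w$, $\sigma_q$ and
$\lambda_M$ commute with the gauge action. So $y^*\gamma_z(y)$ is central, and
$\gamma_z(y)=z^jy$ for some $j\in\Z$. As $\CF$ is finite, $j\geq0$. The partial
isometry $ys^{*j}\in\CF$ shows that $e_q$ and $s^js^{*j}$ have the same trace, so
$q=p^j$. Then $\sigma_q=s^j(\cdot)s^{*j}$, and we can take $v'\doteq y^*s^j$.

If $w\in\CF^k$, then $v'\in\CF^m$ for some $m$ by Lemma~\ref{lem:poly}, and
$\varphi(v')=w^*v'M$. If $m\geq k$, this gives $\varphi(v')\in\CF^m$, whence
$v'=s^*\varphi(v')s\in\CF^{m-1}$. By iteration, $v'\in\CF^{k-1}$.
\end{proof}

Combining this with Theorem~\ref{thm:main}, we obtain the following.

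\begin{corollary}\label{cor:loc}
Let $w\in\CF^k$ be a unitary, where $k\geq1$. Then $\lambda_w$ is an extendible
automorphism if and only if $w=vM\varphi(v)^*$ for a unitary $v\in\CF^{k-1}$ and
some $M\in\FM_p$.
\end{corollary}

\begin{remark}\label{rem:correction}
For $k=1$, Corollary~\ref{cor:loc} says that the extendible Bogolubov automorphisms
are the $\lambda_M$ with $M\in\FM_p$. For $p=2$ this is \cite[Theorem~4.14]{ACR1}.
For $p\geq3$ the group contains the one stated in \cite[Theorem~5.8]{ACRS} with
index $p-1$. The difference comes from \cite[Proposition~5.7]{ACRS}: besides the
monomials $z^n$, the functions $\omega z^n$ with $\omega^{p-1}=1$ also solve
$f(z^p)=f(z)^p$.
\end{remark}

\subsection{Outerness}
Finally, we determine which standard automorphisms differ by an inner one.

\begin{corollary}\label{cor:out}
Let $d$ be the number of distinct primes dividing $p$. The classes in $\Out\CO_p$
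of the extendible automorphisms satisfying \eqref{eq:R} form a group isomorphic to
$\Z^{d-1}\times\FM_p$.
\end{corollary}
\begin{proof}
Let $R$ be the group of integers $q\mid p^\infty$ with $q\equiv1\bmod(p-1)$, taken
modulo powers of $p$. For such $q$, the map $\sigma_q$ commutes with $\gamma_z$ and
with $\lambda_{M_\omega}$. In the canonical representation one sees that
$\lambda_E\circ\sigma_q=\Ad(u^{q-1}e_q)\circ\sigma_q\circ\lambda_E$, where
$u^{q-1}e_q\in L$. So $(q,M)\mapsto[\vartheta_q\circ\lambda_M]$ is a homomorphism
$R\times\FM_p\to\Out\CO_p$. Its image is the set in question by
Theorem~\ref{thm:main}. It is injective by Lemma~\ref{lem:equivariant}, applied
with $w=1$ and $k=1$.

The group $R$ has finite index in the quotient of the group of positive units of
$\Z[1/p]$ by the powers of $p$, so its rank is $d-1$. Write $p=p_0^m$ with $m$
maximal. The nontrivial torsion elements of that quotient are the $p_0^j$ with
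$0<j<m$. None of them lies in $R$, because $0<p_0^j-1<p-1$. Hence
$R\cong\Z^{d-1}$.
\end{proof}

Thus $\vartheta_q$ can be omitted from Theorem~\ref{thm:main} precisely when $p$ is
a power of a prime. For $p=6$, the factor $\Z$ is generated by $\vartheta_{16}$.

\section{Optimality of the rate}\label{sec:sharp}
The example in \cite{OY} is a non-standard extendible automorphism of $\CO_2$ that
fixes $s$ and the diagonal. Automorphisms with these features exist for every $p$,
and already at the critical rate.

\begin{thm}\label{thm:sharp}
For all $p\geq2$ and $\varepsilon>0$, there is an extendible automorphism $\alpha$
of $\CO_p$ that is not standard and satisfies
$\dist(\alpha(T_i),L_k)\leq\varepsilon p^{-k}$ for all $k\geq1$ and $0\leq i<p$.
\end{thm}
\begin{proof}
We work in the canonical representation. For $t\in\R$, put
\[
\phi(n)\doteq\sum_{j\geq1}\sin^2(\pi n/p^j),\qquad
V_t\xi_n\doteq e^{\ii t\phi(n)}\xi_n,\qquad\alpha_t\doteq\Ad(V_t).
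\]
Since $\phi(pn)=\phi(n)$, we have $\alpha_t(s)=s$. For $0\leq i<p$ we have
$\alpha_t(u^i)=e^{\ii th_i}u^i$, where $h_i$ is the diagonal operator with entries
$\phi(n)-\phi(n-i)$. The $j$-th term in the series for $h_i$ is $p^j$-periodic, so
it lies in $\CF^j$, and its norm is at most $\pi(p-1)p^{-j}$. Hence $h_i\in\CF$,
and $\alpha_t(T_i)=e^{\ii th_i}T_i$ satisfies
\[
\dist(\alpha_t(T_i),L_k)\leq\pi|t|p^{-k}\quad\text{for all }k\geq1.
\]
As $\alpha_{-t}$ is inverse to $\alpha_t$, the map $\alpha_t$ is an automorphism of
$\CQ_p$. It restricts to an automorphism $\lambda_w$ of $\CO_p$ with $w\in\CF$.

Suppose that this restriction is standard. By Lemmas~\ref{lem:equivariant}
and~\ref{lem:pure}(iii), $\alpha_t=\Ad(v)\circ\lambda_M$ on $\CQ_p$ with $v\in\CF$,
and $\lambda_M(u)=\omega u^{\pm1}$ with $\omega^{p-1}=1$. Since $u^{p^k}$ commutes
with $\CF^k$, we get
\[
\alpha_t(u)=s^{*k}\alpha_t(u^{p^k})s^k=\omega s^{*k}vu^{\pm p^k}v^*s^k
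\longrightarrow\omega u^{\pm1}\quad\text{as }k\to\infty.
\]
But $\alpha_t(u)\xi_0=e^{\ii t\phi(1)}\xi_1$, so $e^{\ii(p-1)t\phi(1)}=1$. As
$\phi(1)>0$, this fails for all sufficiently small $t>0$.
\end{proof}

\end{document}
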